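\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lswap}{{\sf lswap}}
\newcommand{\des}{{\sf des}}
\newcommand{\wt}{{\sf wt}}

\begin{document}
\pagestyle{plain}
\title{Lascoux's generating series for key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.~Lascoux used key polynomials to attach a generalized Eulerian polynomial to each permutation, and asked for an expression for it. We show that it counts marked sequences of left swaps by descents. A second formula writes it as a sum of two $\gamma$-positive polynomials, so it is unimodal. Our argument also proves that every Schubert variety in a full flag variety has a unimodal $h$-vector, in any Lie type and for any ample line bundle.
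\end{abstract}

\section{Introduction}

Let $s_j$ exchange $x_j$ and $x_{j+1}$, and let $\pi_jf=(x_jf-x_{j+1}s_jf)/(x_j-x_{j+1})$ be the \emph{Demazure operator}. Fix $\alpha\in\ZZ_{\geq0}^n$, and let $\lambda$ be its weakly decreasing rearrangement. Write $w_\alpha$ for the shortest permutation with $w_\alpha\lambda=\alpha$. Its length is
\[d=d(\alpha)=\#\{i<j:\alpha_i<\alpha_j\}.\]
Fix a reduced word $w_\alpha=s_{j_1}\cdots s_{j_d}$. The \emph{key polynomial} is $\kappa_\alpha=\pi_{j_1}\cdots\pi_{j_d}x^\lambda$. Consider the series
\[K_\alpha(x;t)=\pi_{j_1}\cdots\pi_{j_d}\frac{1}{1-tx^\lambda}=\sum_{k\geq0}\kappa_{k\alpha}\,t^k,\]
and define $E_\alpha(t)$ by
\[K_\alpha(1,\ldots,1;t)=\frac{E_\alpha(t)}{(1-t)^{d+1}}.\]

Let $\delta=(n-1,\ldots,1,0)$. For $w\in\mathfrak S_n$, \emph{Lascoux's polynomial} is $\mathcal E_w(t)=E_{w\delta}(t)$. (Letting operators act on the right replaces $w$ by $w^{-1}$.) If $w$ is the longest permutation then $\kappa_{kw\delta}(1,\ldots,1)=(k+1)^{d}$, so $\mathcal E_w$ is the Eulerian polynomial of $\mathfrak S_d$. Lascoux \cite{Lascoux} asked for a satisfactory expression for $\mathcal E_w$ in general. This problem was recently taken up by A.~Gao--X.-B.~Liu--A.~Yang--J.~Zhao \cite{GLYZ}. They treat the long cycle, for which $\mathcal E_w$ enumerates parking functions by descents and is the $h$-polynomial of the order complex of the noncrossing partition lattice. We give a descent formula for every $w$, and indeed for every series $K_\alpha(x;t)$.

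A \emph{left swap} of a composition $\beta$ exchanges two parts $\beta_i<\beta_j$ with $i<j$. Its \emph{gap} is $\beta_j-\beta_i$. Write $\beta\geq\gamma$ if $\gamma$ is reached from $\beta$ by left swaps, and let $\lswap(\alpha)=\{\beta:\alpha\geq\beta\}$. The map $\beta\mapsto w_\beta$ identifies this order with Bruhat order on shortest coset representatives. A \emph{sorting} of $\alpha$ is a saturated chain
\[\alpha=\beta^{0}\gtrdot\beta^{1}\gtrdot\cdots\gtrdot\beta^{d}=\lambda.\]
Let $b_i$ be the gap of its $i$-th step. At that step, exactly one letter can be erased from the current reduced word for $w_{\beta^{i-1}}$ to leave a reduced word for $w_{\beta^i}$. The \emph{label} $p_i\in\{1,\ldots,d\}$ is the position this letter had in $s_{j_1}\cdots s_{j_d}$.

A \emph{marked sorting} $M$ is a sorting together with a choice of
\[f_i\in\left\{0,\tfrac1{b_i},\ldots,\tfrac{b_i-1}{b_i}\right\}\qquad(1\leq i\leq d).\]
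Put $f_0=f_{d+1}=0$, $p_0=0$ and $p_{d+1}=d+1$. For $0\leq i\leq d$, let $\epsilon_i=1$ if $(f_i,p_i)>(f_{i+1},p_{i+1})$ in lexicographic order, and let $\epsilon_i=0$ otherwise. Define
\[\des(M)=\sum_{i=0}^d\epsilon_i\qquad\text{and}\qquad \wt(M)=\sum_{i=0}^d(f_{i+1}-f_i+\epsilon_i)\,\beta^i.\]

\begin{theorem}\label{thm:descent}
For every $\alpha\in\ZZ_{\geq0}^n$,
\[K_\alpha(x;t)=\sum_M\frac{t^{\des(M)}x^{\wt(M)}}{\prod_{i=0}^d\bigl(1-tx^{\beta^i}\bigr)}
\qquad\text{and}\qquad E_\alpha(t)=\sum_Mt^{\des(M)}.\]
Both sums are over the marked sortings of $\alpha$.
\end{theorem}

\begin{example}
Let $\alpha=(0,1,2)$, with reduced word $s_1s_2s_1$. There are four sortings. The second step has gap $2$ in two of them, and all other gaps are $1$.
\[\begin{array}{l|c|c|c}
\text{sorting}&(p_1,p_2,p_3)&\des\text{ if }f_2=0&\des\text{ if }f_2=\frac12\\ \hline
012\gtrdot102\gtrdot120\gtrdot210&(1,2,3)&0&1\\
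012\gtrdot102\gtrdot201\gtrdot210&(1,3,2)&1&\\
012\gtrdot021\gtrdot201\gtrdot210&(3,1,2)&1&1\\
012\gtrdot021\gtrdot120\gtrdot210&(3,2,1)&2&
\end{array}\]
Thus $E_\alpha(t)=1+4t+t^2$, the Eulerian polynomial of $\mathfrak S_3$.\qed
\end{example}

Eulerian polynomials are palindromic, unimodal and $\gamma$-positive. Our second result says what remains of these properties for general $w$. Let $\Gamma_N$ be the set of nonnegative linear combinations of the polynomials $t^j(1+t)^{N-2j}$, for $0\leq j\leq N/2$.

\begin{theorem}\label{thm:gamma}
Suppose $\alpha$ has distinct parts and $d\geq1$. Write $E_\alpha(t)=\sum_ie_it^i$.
\begin{itemize}
\item[(I)] $E_\alpha=P_{d-1}+P_d+P_{d+1}$ with $P_N\in\Gamma_N$. The sequence $(e_i)$ is unimodal, and it attains its maximum at $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$.
\item[(II)] If $\alpha=w\delta$ then $P_{d+1}=0$. In this case $\mathcal E_w$ has degree $d-1$, and
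\[e_0\leq e_{d-1}\leq e_1\leq e_{d-2}\leq\cdots\leq e_{\lfloor d/2\rfloor}.\]
\item[(III)] $\mathcal E_w$ is palindromic if and only if $w$ is the longest element of a standard parabolic subgroup.
\end{itemize}
\end{theorem}

The $P_N$ are given explicitly in (\ref{eqn:PN}). Geometrically, $(e_i)$ is the $h$-vector of a Schubert variety in the projective embedding given by $\lambda$. Both theorems hold for all semisimple groups (Theorem~\ref{thm:types}). We do not prove that $\mathcal E_w$ is real-rooted, and our proof of unimodality does not cover compositions with repeated parts.

Our plan resembles that of R.~Hodges--A.~Yong's classification of multiplicity-free key polynomials \cite{HY}. They cut $\kappa_\alpha$ into the quasi-key polynomials of S.~Assaf--D.~Searles \cite{AS}, which are indexed by left swaps. They prove their property for each piece. They then confine each piece to a known interval in dominance order, so that the property survives summation. Here the pieces are indexed by \emph{chains} of left swaps. Each piece is $\gamma$-positive, and its axis of symmetry is confined to one of three adjacent positions.

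The model we cut up is the Lakshmibai--Seshadri path model, as established by P.~Littelmann \cite{Littelmann}. Its polyhedral structure was studied by R.~Dehy \cite{Dehy} and R.~Chiriv\`i \cite{Chirivi}. Theorem~\ref{thm:descent} comes from combining it with the shelling of A.~Bj\"orner--M.~Wachs \cite{BW}. Increasing chains in Bruhat order also underlie the character formula of C.~Lenart--A.~Postnikov \cite{LP}. At $t=1$ we recover Chevalley's degree formula, studied by J.~Stembridge \cite{Stembridge} and A.~Postnikov--R.~Stanley \cite{PS}.

The decomposition behind Theorem~\ref{thm:gamma} is an analogue of a formula of U.~Betke--P.~McMullen \cite{BM}. That formula was used to prove unimodality for lattice polytopes by J.~Schepers--L.~Van Langenhoven \cite{SV} and by N.~Gustafsson--L.~Solus \cite{GS}. We use a real-rootedness theorem from \cite{GS}, together with K.~Karu's theorem on the $cd$-index \cite{Karu}.

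Theorem~\ref{thm:descent} is proved in Section~\ref{sec:paths}, and Theorem~\ref{thm:gamma} in Section~\ref{sec:gamma}. Section~\ref{sec:types} treats the other Lie types.

\section{Lakshmibai--Seshadri paths}\label{sec:paths}

\subsection{Chains of left swaps}

We need the following facts about Bruhat order. See also \cite[Sections~2.5 and~2.7]{BB}.

\begin{theorem}[A.~Bj\"orner--M.~Wachs \cite{BW}]\label{thm:BW}
Let $\alpha\geq\beta>\gamma$.
\begin{itemize}
\item[(a)] Every saturated chain from $\beta$ to $\gamma$ has $d(\beta)-d(\gamma)$ steps. In particular, if $\beta\gtrdot\gamma$ then $w_\beta\gtrdot w_\gamma$ in $\mathfrak S_n$.
\item[(b)] Fix a saturated chain from $\alpha$ to $\beta$. It has exactly one continuation by a saturated chain from $\beta$ to $\gamma$ along which the new labels increase.
\item[(c)] The interval $[\gamma,\beta]$ is shellable. In particular, one can pass between any two of its maximal chains by changing one element at a time.
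\item[(d)] If $\alpha$ has distinct parts, the order complex of the open interval $(\gamma,\beta)$ is a sphere of dimension $d(\beta)-d(\gamma)-2$.
\end{itemize}
\end{theorem}

The next lemma is due to Dehy \cite{Dehy}. We include a proof.

\begin{lemma}\label{lemma:gcd}
Let $\beta>\gamma$. The greatest common divisor of the gaps along a saturated chain from $\beta$ to $\gamma$ does not depend on the chain.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:BW}(c), we may assume that the chain has two steps, $\beta\gtrdot\eta\gtrdot\gamma$. By Theorem~\ref{thm:BW}(a), $w_\eta=\tau_1w_\beta$ and $w_\gamma=\tau_2w_\eta$ for transpositions $\tau_1\neq\tau_2$. The product $\tau_2\tau_1=w_\gamma w_\beta^{-1}$ does not depend on $\eta$.

If this product is a pair of disjoint transpositions $(i\ j)(k\ l)$, the two gaps are $|\beta_i-\beta_j|$ and $|\beta_k-\beta_l|$. Otherwise it is a $3$-cycle on positions $i,j,k$. The first step then exchanges two of $\beta_i,\beta_j,\beta_k$, and the second exchanges one of those two with the third. Hence the greatest common divisor of the gaps is $\gcd(\beta_i-\beta_j,\beta_j-\beta_k)$. In neither case does the answer involve $\eta$.
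\end{proof}

We denote this greatest common divisor by $g(\beta,\gamma)$.

\subsection{The model}

For a function $c:\lswap(\alpha)\to\mathbb Q_{\geq0}$, put
\[|c|=\sum_\beta c(\beta)\qquad\text{and}\qquad\wt(c)=\sum_\beta c(\beta)\,\beta.\]

\begin{definition}
The function $c$ is \emph{admissible} if $|c|\in\ZZ$, its support is a (possibly empty) chain $\gamma^0>\cdots>\gamma^r$, and
\begin{equation}\label{eqn:adm}
g(\gamma^{j-1},\gamma^j)\bigl(c(\gamma^0)+\cdots+c(\gamma^{j-1})\bigr)\in\ZZ\qquad(1\leq j\leq r).
\end{equation}
\end{definition}

\begin{theorem}[P.~Littelmann \cite{Littelmann}]\label{thm:LS}
\[K_\alpha(x;t)=\sum_{c\text{ admissible}}t^{|c|}x^{\wt(c)}.\]
\end{theorem}

Here is the translation from the usual statement. Let $k\geq1$. A Lakshmibai--Seshadri path of shape $k\lambda$ consists of rearrangements $\gamma^0>\cdots>\gamma^r$ of $\lambda$ and rational numbers $0=u_0<\cdots<u_{r+1}=1$. For each $1\leq j\leq r$, there must be a saturated chain from $\gamma^{j-1}$ to $\gamma^j$ all of whose gaps $b$ satisfy $ku_jb\in\ZZ$. The weight of the path is $\sum_jk(u_{j+1}-u_j)\gamma^j$. Littelmann proves that $\kappa_{k\alpha}$ is the weight generating function of the paths with $\alpha\geq\gamma^0$. By Lemma~\ref{lemma:gcd}, setting $c(\gamma^j)=k(u_{j+1}-u_j)$ identifies these paths with the admissible functions having $|c|=k$. The function $c=0$ supplies the constant term.

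\begin{lemma}\label{lemma:anysorting}
Suppose $|c|\in\ZZ$, and let $\beta^0\gtrdot\cdots\gtrdot\beta^d$ be any sorting that contains the support of $c$. Put $a_i=c(\beta^0)+\cdots+c(\beta^{i-1})$. Then $c$ is admissible if and only if $b_ia_i\in\ZZ$ for all $1\leq i\leq d$.
\end{lemma}
\begin{proof}
The case $c=0$ is clear. Otherwise, let the support be $\gamma^0>\cdots>\gamma^r$. If the $i$-th step lies above $\gamma^0$ then $a_i=0$. If it lies below $\gamma^r$ then $a_i=|c|$. These steps impose no condition.

On all steps between $\gamma^{j-1}$ and $\gamma^j$, the number $a_i$ has the same value $a=c(\gamma^0)+\cdots+c(\gamma^{j-1})$. The gaps of these steps have greatest common divisor $g(\gamma^{j-1},\gamma^j)$. So $b_ia\in\ZZ$ holds for all of them if and only if (\ref{eqn:adm}) holds for $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:descent}}

Say that a sorting is \emph{adapted} to an admissible function $c$ if it contains the support of $c$ and
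\begin{equation}\label{eqn:strict}
c(\beta^i)>0\quad\text{whenever }p_i>p_{i+1}.
\end{equation}
Note that $p_i>p_{i+1}$ forces $1\leq i<d$. Let $F$ be the support of $c$ with $\alpha$ and $\lambda$ added. A sorting is adapted exactly when it passes through $F$ and its labels increase on each stretch between consecutive elements of $F$. Apply Theorem~\ref{thm:BW}(b) to these stretches in turn, starting from $\alpha$. This shows that exactly one sorting is adapted to $c$.

Now fix a sorting, and write $c_i=c(\beta^i)$ and $a_i=c_0+\cdots+c_{i-1}$. By Lemma~\ref{lemma:anysorting}, the admissible functions to which it is adapted correspond to the sequences $(c_0,\ldots,c_d)$ of nonnegative rationals such that (\ref{eqn:strict}) holds, $a_{d+1}\in\ZZ$, and $b_ia_i\in\ZZ$ for $1\leq i\leq d$. The last condition says that the fractional parts $f_i$ of the $a_i$ make the sorting into a marked sorting $M$.

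Fix $M$ as well. The integrality conditions now read
\[c_i\in f_{i+1}-f_i+\ZZ\qquad(0\leq i\leq d).\]
Subject to this, to $c_i\geq0$ and to (\ref{eqn:strict}), the least value of $c_i$ is
\[\begin{cases}
f_{i+1}-f_i&\text{if }f_i<f_{i+1},\\
f_{i+1}-f_i+1&\text{if }f_i>f_{i+1},\\
0&\text{if }f_i=f_{i+1}\text{ and }p_i<p_{i+1},\\
1&\text{if }f_i=f_{i+1}\text{ and }p_i>p_{i+1}.
\end{cases}\]
In each case this is $f_{i+1}-f_i+\epsilon_i$. Therefore the functions belonging to $M$ are given by
\[c_i=f_{i+1}-f_i+\epsilon_i+m_i,\]
where $m_0,\ldots,m_d\in\ZZ_{\geq0}$ are arbitrary. Since $f_0=f_{d+1}=0$, such a function has
\[|c|=\des(M)+\sum_im_i\qquad\text{and}\qquad\wt(c)=\wt(M)+\sum_im_i\beta^i.\]
Summing over the $m_i$ and over $M$, Theorem~\ref{thm:LS} gives the first formula. The second follows by setting every $x_j=1$.\qed

\section{Proof of the unimodality theorem}\label{sec:gamma}

Throughout this section $d\geq1$, so $\alpha\neq\lambda$.

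\subsection{The pieces}

For $\beta>\gamma$, define $h_{\beta,\gamma}(t)$ by
\begin{equation}\label{eqn:h}
\sum_mt^{|m|}=\frac{h_{\beta,\gamma}(t)}{(1-t)^{d(\beta)-d(\gamma)-1}}.
\end{equation}
The sum is over functions $m$ from the open interval $(\gamma,\beta)$ to $\ZZ_{\geq0}$ whose support is a chain. The left side is the Hilbert series of a Stanley--Reisner ring, so $h_{\beta,\gamma}$ is the $h$-polynomial of the order complex of $(\gamma,\beta)$. Its constant term is $1$.

Let $G$ be a chain in $\lswap(\alpha)$, possibly empty, and let $\widehat G=G\cup\{\alpha,\lambda\}$. Define
\[H_G(t)=\prod h_{\beta,\gamma}(t)\qquad\text{and}\qquad B_G(t)=\sum_ct^{|c|}.\]
The product is over the pairs $\beta>\gamma$ of consecutive elements of $\widehat G$. The sum is over the admissible $c$ that have support $G$ and all values less than $1$. Thus $B_\emptyset=1$. If $G\neq\emptyset$ then $B_G$ is divisible by $t$.

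\begin{proposition}\label{prop:pieces}
For every $\alpha$ with $d\geq1$,
\[E_\alpha(t)=\sum_GB_G(t)H_G(t),\]
where the sum is over all chains $G$ in $\lswap(\alpha)$.
\end{proposition}
\begin{proof}
Let $c$ be a function whose support is a chain. Write $c=c'+m$, where $m$ takes values in $\ZZ_{\geq0}$ and $c'$ takes values in $[0,1)$. Choose a sorting through the support of $c$. It also contains the support $G$ of $c'$. Along this sorting, the partial sums of $c$ and $c'$ differ by integers. By Lemma~\ref{lemma:anysorting}, $c$ is admissible if and only if $c'$ is.

Hence the admissible functions are in bijection with the triples $(G,c',m)$ in which $c'$ is counted by $B_G$, and $m:\lswap(\alpha)\to\ZZ_{\geq0}$ is any function whose support together with $G$ forms a chain.

Such an $m$ takes arbitrary values on $\widehat G$. Its remaining support lies in the open intervals between consecutive elements of $\widehat G$. Its restrictions to these intervals are independent of one another, and each is counted by (\ref{eqn:h}). There are $\#\widehat G-1$ intervals, and the corresponding exponents in (\ref{eqn:h}) add up to $d-(\#\widehat G-1)$. Therefore
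\[\sum_mt^{|m|}=\frac1{(1-t)^{\#\widehat G}}\cdot\frac{H_G(t)}{(1-t)^{d+1-\#\widehat G}}=\frac{H_G(t)}{(1-t)^{d+1}}.\]
The result now follows from Theorem~\ref{thm:LS}.
\end{proof}

\subsection{Lemmas}

Clearly $\Gamma_N\Gamma_{N'}\subseteq\Gamma_{N+N'}$. The generators of $\Gamma_N$ have shifted binomial coefficients centered at $N/2$. So if $\sum_iq_it^i\in\Gamma_N$, then
\begin{equation}\label{eqn:shape}
q_i=q_{N-i},\qquad q_i\leq q_{i+1}\ \text{ if }2i+1\leq N,\qquad q_i\geq q_{i+1}\ \text{ if }2i+1\geq N.
\end{equation}

For positive integers $g_1,\ldots,g_r$, the associated \emph{lecture hall simplex} is
\[\{y\in\mathbb R^r:0\leq y_1/g_1\leq\cdots\leq y_r/g_r\leq1\}.\]
Its vertices are $v_j=(0,\ldots,0,g_{j+1},\ldots,g_r)$, for $0\leq j\leq r$. Its \emph{local $h^*$-polynomial} is $\sum t^{c_0+\cdots+c_r}$, summed over those $(c_0,\ldots,c_r)\in(0,1)^{r+1}$ for which $\sum_jc_j(v_j,1)\in\ZZ^{r+1}$.

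\begin{theorem}[N.~Gustafsson--L.~Solus \cite{GS}]\label{thm:GS}
The local $h^*$-polynomial of a lecture hall simplex is zero or has only real roots.
\end{theorem}

\begin{lemma}\label{lemma:B}
Let $G$ be a chain.
\begin{itemize}
\item[(a)] $B_G\in\Gamma_{\#G}$.
\item[(b)] Suppose $G=\{\gamma^0>\cdots>\gamma^r\}$ is nonempty. Then $B_G=0$ if $r=0$, if $g(\gamma^0,\gamma^1)=1$, or if $g(\gamma^{r-1},\gamma^r)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
(b): In each case, admissibility makes $c(\gamma^0)$ or $c(\gamma^r)$ an integer. But these values must lie strictly between $0$ and $1$.

(a): We may assume that $G\neq\emptyset$ and $B_G\neq0$, so $r\geq1$. Put $g_j=g(\gamma^{j-1},\gamma^j)$ and $c_j=c(\gamma^j)$. The $j$-th coordinate of $\sum_ic_i(v_i,1)$ is $g_j(c_0+\cdots+c_{j-1})$ for $1\leq j\leq r$, and the last coordinate is $|c|$. Comparing with (\ref{eqn:adm}), $B_G$ is the local $h^*$-polynomial of the lecture hall simplex for $g_1,\ldots,g_r$. By Theorem~\ref{thm:GS} its roots are real. They are nonpositive because its coefficients are nonnegative.

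The involution $c_j\mapsto1-c_j$ shows that $B_G(t)=t^{\#G}B_G(1/t)$. Hence, up to a positive constant, $B_G$ is a product of factors of the forms
\[t\in\Gamma_2,\qquad1+t\in\Gamma_1,\qquad(t+u)(t+u^{-1})=(1+t)^2+(u+u^{-1}-2)t\in\Gamma_2,\]
with $u>0$. The same symmetry shows that the subscripts add up to $\#G$.
\end{proof}

\begin{lemma}\label{lemma:H}
If $\alpha$ has distinct parts then $H_G\in\Gamma_{d+1-\#\widehat G}$.
\end{lemma}
\begin{proof}
Let $\beta>\gamma$ and $N=d(\beta)-d(\gamma)-1$. By Theorem~\ref{thm:BW}(d), the interval $[\gamma,\beta]$ is a Gorenstein$^*$ poset. Its $cd$-index $\Phi(\mathbf c,\mathbf d)$ is homogeneous of degree $N$, where $\deg\mathbf c=1$ and $\deg\mathbf d=2$. Karu \cite{Karu} proved that the $cd$-index of a Gorenstein$^*$ poset has nonnegative coefficients.

The flag $h$-vector is obtained from $\Phi$ by substituting $\mathbf c=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf{ab}+\mathbf{ba}$. Setting $\mathbf a=1$ and $\mathbf b=t$ then gives the $h$-polynomial of the order complex. Thus
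\[h_{\beta,\gamma}(t)=\Phi(1+t,2t)\in\Gamma_N,\]
as observed by \'S.~Gal \cite{Gal}. Now multiply over the consecutive pairs of $\widehat G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gamma}}

(I): By Lemmas~\ref{lemma:B}(a) and~\ref{lemma:H}, $B_GH_G\in\Gamma_N$ for
\[N=\#G+d+1-\#\widehat G=d-1+\#(G\cap\{\alpha,\lambda\}).\]
Accordingly, define
\begin{equation}\label{eqn:PN}
P_{d-1+j}=\sum_{G\,:\,\#(G\cap\{\alpha,\lambda\})=j}B_GH_G\qquad(j=0,1,2).
\end{equation}
Then $P_N\in\Gamma_N$, and $E_\alpha=P_{d-1}+P_d+P_{d+1}$ by Proposition~\ref{prop:pieces}. By (\ref{eqn:shape}), $e_i\leq e_{i+1}$ when $2i+1<d$, and $e_i\geq e_{i+1}$ when $2i+1>d$. At most one comparison is left undecided, the one with $2i+1=d$. Whichever way it goes, $(e_i)$ is unimodal, with its maximum at $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$.

(II): Now $\lambda=\delta$. The elements that cover $\delta$ are the $s_j\delta$. So every saturated chain ending at $\delta$ has last gap $1$, and $g(\gamma,\delta)=1$ for all $\gamma>\delta$. By Lemma~\ref{lemma:B}(b), $B_G=0$ whenever $\delta\in G$. Hence $P_{d+1}=0$, and $P_d$ is the sum over the chains that contain $\alpha$ but not $\delta$.

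Write $P_{d-1}=\sum_iq_it^i$ and $P_d=\sum_iq_i'\,t^i$. Only $G=\emptyset$ contributes a constant term, so $q_0=q_{d-1}=1$ and $q_0'=q_d'=0$. Thus $\mathcal E_w$ has degree $d-1$. By (\ref{eqn:shape}),
\[e_i=q_i+q_i',\qquad e_{d-1-i}=q_i+q_{i+1}',\qquad e_{i+1}=q_{i+1}+q_{i+1}'.\]
Using (\ref{eqn:shape}) again, $e_i\leq e_{d-1-i}$ when $2i+1\leq d$, and $e_{d-1-i}\leq e_{i+1}$ when $2i+2\leq d$. These are the asserted inequalities.

(III): Since $t^{d-1}\mathcal E_w(1/t)=P_{d-1}+t^{-1}P_d$, the polynomial $\mathcal E_w$ is palindromic if and only if $P_d=0$.

Suppose some cover $\alpha\gtrdot\beta$ has gap $b\geq2$. Then $\beta\neq\delta$ and $B_{\{\alpha,\beta\}}=(b-1)t$, so $P_d\neq0$. Suppose instead that every cover $\alpha\gtrdot\beta$ has gap $1$. Then $g(\alpha,\gamma)=1$ for all $\gamma<\alpha$, so $P_d=0$ by Lemma~\ref{lemma:B}(b). A cover has gap $1$ exactly when $w_\beta=ws_j$ for some $j$. It therefore remains to decide when every element covered by $w$ has the form $ws_j$.

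Let $J=\{j:ws_j<w\}$, and let $w_J$ be the longest element of the subgroup generated by the $s_j$ with $j\in J$. Write $w=uw_J$, where $u$ is the shortest element of its coset. If $u$ is the identity, the elements covered by $w$ are the $ws_j$ with $j\in J$. Otherwise, choose a simple reflection $s$ with $su<u$. Then $su$ is also shortest in its coset. So $sw=(su)w_J$ is covered by $w$ and has every $j\in J$ as a right descent. An element $ws_j<w$ has $j\in J$ but does not have $j$ as a right descent. Hence $sw$ is not of this form.\qed

\begin{example}
Let $\alpha=(2,1,0,3)$, so that $w$ is a long cycle and $d=3$. The poset $\lswap(\alpha)$ is a Boolean lattice. The chains with $B_G\neq0$ are as follows.
\[\begin{array}{l|c|c}
G&B_G&H_G\\ \hline
\emptyset&1&1+4t+t^2\\
2130>2310&t&1\\
3102>3120&t&1\\ \hline
2103>2130&2t&1+t\\
2103>2301&t&1+t\\
2103>2130>2310&t+t^2&1
\end{array}\]
The first three rows give $P_2=(1+t)^2+4t$. The last three give $P_3=4t(1+t)$. Thus $\mathcal E_w=1+10t+5t^2$. This is the $h$-polynomial of the order complex of the lattice of noncrossing partitions of a $4$-element set, in agreement with \cite{GLYZ}.\qed
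\end{example}

\section{Other Lie types}\label{sec:types}

Let $W$ be the Weyl group of a complex semisimple group, and let $\lambda$ be a dominant integral weight. For $\alpha\in W\lambda$, let $w_\alpha$ be the shortest element with $w_\alpha\lambda=\alpha$. Put $d=\ell(w_\alpha)$, and let $\kappa_\alpha$ be the Demazure character. Order $W\lambda$ by the Bruhat order on the elements $w_\alpha$. A cover has the form $y\gtrdot ys_\theta$ for a positive root $\theta$, and we define its \emph{gap} to be $\langle\lambda,\theta^\vee\rangle$. All other definitions are unchanged.

\begin{theorem}\label{thm:types}
Theorem~\ref{thm:descent} holds in this setting. So does Theorem~\ref{thm:gamma}, with ``$\alpha$ has distinct parts'' replaced by ``$\lambda$ is regular'', and $\delta$ replaced by the half sum $\rho$ of the positive roots.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:BW} and~\ref{thm:LS} are proved in this generality in \cite{BW,Littelmann}. When $\lambda=\rho$, the gap $\langle\rho,\theta^\vee\rangle$ equals $1$ exactly when $\theta$ is simple. This is all that the proofs of Theorem~\ref{thm:gamma}(II) and (III) use about $\delta$. The only other appeal to type $A$ was in the proof of Lemma~\ref{lemma:gcd}.

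To replace that proof, attach to a chain $u\gtrdot z\gtrdot v$ in $W$ the lattice spanned by the coroots of the reflections $u^{-1}z$ and $z^{-1}v$. It suffices to show that two chains $u\gtrdot z\gtrdot v$ and $u\gtrdot z'\gtrdot v$ have the same lattice. We induct on $\ell(u)$. We use the lifting property, and the fact that a Bruhat interval of length two has exactly two middle elements \cite{BB}.

Left multiplication does not change the reflection attached to a pair of elements. Moreover, suppose that $s$ is simple and the pairs $(y,sy)$ and $(y,ys_\eta)$ have reflections $s_\theta$ and $s_\eta$. Then the pair $(ys_\eta,sys_\eta)$ has reflection $s_\eta s_\theta s_\eta$, and
\begin{equation}\label{eqn:lattice}
\ZZ\theta^\vee+\ZZ\eta^\vee=\ZZ\,s_\eta(\theta^\vee)+\ZZ\eta^\vee.
\end{equation}
Choose a simple reflection $s$ with $su<u$.

\noindent\emph{Case 1:} ($sv>v$) Here $\{z,z'\}=\{su,sv\}$, and the claim is (\ref{eqn:lattice}).

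\noindent\emph{Case 2:} ($sv<v$ and $su\notin\{z,z'\}$) Here $sz<z$ and $sz'<z'$. Multiply both chains on the left by $s$, and use induction.

\noindent\emph{Case 3:} ($sv<v$ and, say, $z=su$) Here $sz'<z'$. By induction, the chains $su\gtrdot v\gtrdot sv$ and $su\gtrdot sz'\gtrdot sv$ have the same lattice. By (\ref{eqn:lattice}), the first has the same lattice as $u\gtrdot z\gtrdot v$. The second has the same reflections as $u\gtrdot z'\gtrdot v$.
\end{proof}

For regular $\lambda$, the number $\kappa_{k\alpha}(1)$ is $\dim H^0(X_{w_\alpha},\mathcal L_\lambda^{\otimes k})$, where $X_{w_\alpha}$ is a Schubert variety in the full flag variety. Thus Theorem~\ref{thm:types} shows that the $h$-vector of every such Schubert variety, for every ample $\mathcal L_\lambda$, is unimodal.

\begin{thebibliography}{99}

\bibitem{AS} S.~Assaf and D.~Searles, \emph{Kohnert tableaux and a lifting of quasi-Schur functions}, J. Combin. Theory Ser. A 156 (2018), 85--118.

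\bibitem{BM} U.~Betke and P.~McMullen, \emph{Lattice points in lattice polytopes}, Monatsh. Math. 99 (1985), 253--265.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BW} A.~Bj\"orner and M.~Wachs, \emph{Bruhat order of Coxeter groups and shellability}, Adv. Math. 43 (1982), 87--100.

\bibitem{Chirivi} R.~Chiriv\`i, \emph{LS algebras and application to Schubert varieties}, Transform. Groups 5 (2000), 245--264.

\bibitem{Dehy} R.~Dehy, \emph{Combinatorial results on Demazure modules}, J. Algebra 205 (1998), 505--524.

\bibitem{Gal} \'S.~R.~Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005), 269--284.

\bibitem{GLYZ} A.~L.~L.~Gao, X.-B.~Liu, A.~L.~B.~Yang and J.~J.~Y.~Zhao, \emph{Lascoux series, parking functions and noncrossing partitions}, preprint, 2026, arXiv:2608.15100.

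\bibitem{GS} N.~Gustafsson and L.~Solus, \emph{Derangements, Ehrhart theory, and local $h$-polynomials}, Adv. Math. 369 (2020), 107169.

\bibitem{HY} R.~Hodges and A.~Yong, \emph{Multiplicity-free key polynomials}, 2020, arXiv:2007.09229.

\bibitem{Karu} K.~Karu, \emph{The $cd$-index of fans and posets}, Compos. Math. 142 (2006), 701--718.

\bibitem{Lascoux} A.~Lascoux, \emph{Polynomials}, book manuscript, 2013.

\bibitem{LP} C.~Lenart and A.~Postnikov, \emph{Affine Weyl groups in $K$-theory and representation theory}, Int. Math. Res. Not. (2007), rnm038.

\bibitem{Littelmann} P.~Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994), 329--346.

\bibitem{PS} A.~Postnikov and R.~P.~Stanley, \emph{Chains in the Bruhat order}, J. Algebraic Combin. 29 (2009), 133--174.

\bibitem{SV} J.~Schepers and L.~Van Langenhoven, \emph{Unimodality questions for integrally closed lattice polytopes}, Ann. Comb. 17 (2013), 571--589.

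\bibitem{Stembridge} J.~R.~Stembridge, \emph{A weighted enumeration of maximal chains in the Bruhat order}, J. Algebraic Combin. 15 (2002), 291--301.

\end{thebibliography}
\end{document}
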